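\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A short proof of the Gille theorem\\ for the relative projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bG$ be a reductive group scheme over a scheme $X$. Panin and Stavrova
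showed that a principal $\bG$-bundle over $\P^1_X$ is Zariski locally trivial
as soon as its restriction to the infinity section is. We give a short proof.
Over a semi-local base, we pull the bundle back along a polynomial whose zero
locus splits the simply connected cover of the derived group. One modification
along this locus then makes the bundle constant.
\end{abstract}

\section{Main results}\label{sec:main}

Rings are commutative. As in \cite{SGA3}, a group scheme $\bG$ is
\emph{reductive} if it is smooth and affine over its base and has connected
reductive geometric fibres. A \emph{principal $\bG$-bundle}, or
\emph{$\bG$-bundle}, is a right $\bG$-torsor. It is smooth and affine over its
base, and it is trivial exactly when it has a section. Our purpose is to give
a simpler proof of the following theorem of I.~Panin and A.~Stavrova
\cite[Theorem 1.1]{PS}.

\begin{thm}\label{th:X}
Let $\bG$ be a reductive group scheme over a scheme $X$. A principal
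$\bG$-bundle over $\P^1_X$ whose restriction to $\infty\times X$ is Zariski
locally trivial is Zariski locally trivial on the whole of $\P^1_X$.
\end{thm}

Like the earlier proofs, ours starts from the classical case of a field. Let
$t$ be the coordinate on $\P^1$. We say that a $\bG$-bundle over $\P^1_k$ is
\emph{given by a cocharacter} $\lambda:\mathbb G_{m,k}\to\bG$ if it has
sections $a$ over $\spec k[t]$ and $b$ over $\spec k[t^{-1}]$ with
$b=a\cdot\lambda(t)$. The next theorem goes back to Grothendieck, Harder and
Raghunathan, and in this generality it is due to P.~Gille
\cite[Th\'eor\`eme 3.8]{Gi02}. For the reader's convenience, the Appendix
recalls a short proof found by T.~Wedhorn \cite{We}.

\begin{thm}[Gille]\label{th:field}
Let $\bG$ be a reductive group over a field $k$. Every $\bG$-bundle over
$\P^1_k$ that is trivial at $t=0$ is given by a cocharacter.
\end{thm}

\emph{We use the following notation throughout.} The letter $A$ denotes a
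semi-local ring, $U=\spec A$, and $p:\P^1_U\to U$ is the projection. For a
bundle $\cE$ over $\P^1_U$, we write $\cE_0,\cE_1,\cE_\infty$ for its
restrictions to the sections $t=0,1,\infty$. A bundle over a $U$-scheme is
\emph{extended from $U$} if it is isomorphic to the pull-back of a bundle
over $U$.

Theorem \ref{th:X} is a consequence of the following statement. For Noetherian
$A$ it is equivalent to \cite[Theorem 1.2]{PS}, and in general it is due to
K.~\v{C}esnavi\v{c}ius and R.~Fedorov \cite[Theorem 3.5]{CF}.

\begin{thm}\label{th:sections}
Let $\bG$ be a reductive $U$-group scheme and let $\cE$ be a $\bG$-bundle over
$\P^1_U$. Then $s_1^*\cE\cong s_2^*\cE$ for any two sections $s_1,s_2$ of $p$.
\end{thm}

We deduce it from a more precise result. Call a polynomial $f\in A[t]$
\emph{admissible} if it has positive degree, its leading coefficient is
invertible, and $f(1)=1$. Such a polynomial defines a morphism
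$f:\P^1_U\to\P^1_U$ that fixes the sections $1$ and $\infty$.

\begin{thm}\label{th:poly}
Let $U$ be Noetherian and connected, and let $\bG$ be a reductive $U$-group
scheme. There is an admissible polynomial $f$ such that, for every
$\bG$-bundle $\cE$ over $\P^1_U$ with $\cE_0$ trivial, the restriction of
$f^*\cE$ to $\P^1_U-f^{-1}(0)$ is extended from $U$.
\end{thm}

Let us compare the proof with the known ones. The common strategy comes from
\cite{PSV,FP}: one modifies a bundle along a divisor $Y\subset\P^1_U$ so that it
becomes trivial over the closed points of $U$. For this, the bundle should be
trivial on $Y$, its closed fibres should be trivial away from $Y$, and a
certain loop should lift from the closed fibres. In \cite{PS} the divisor is
fitted to these requirements. It is made to have isotropic $\bG_Y$ and points
of coprime degrees, and triviality on $Y$ comes from a separate theorem for
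isotropic groups. The shortest earlier proof known to us is that of \cite{CF}.
It uses the stack $\mathrm{Bun}_{\bG}$ and gerbes over $\P^1_U$ to reduce to
simply connected groups, and then also patches along a divisor over which the
group is isotropic. Both proofs lift the loop by means of results on Whitehead
groups \cite[Fait 4.3, Lemme 4.5]{Gi09}.

\emph{The new step is to choose $Y$ first and then to make it the fibre of $f$
over $0$.} The first two requirements hold automatically for $f^*\cE$, because
$\cE$ is trivial at $0$ and its closed fibres are trivial away from $0$. Since
nothing is asked of the degrees of the points of $Y$, we may let $Y$
\emph{split} the simply connected cover of the derived group of $\bG$. The loop
then lifts by the Bruhat decomposition. In this way all reductive groups are
treated at once. We need no isotropic case, no decomposition into simple
factors, no Bertini theorem, no Whitehead groups, and no stacks or second
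cohomology groups. The finer results on simply connected groups in
\cite[Theorems 1.5--1.7]{PS} are neither used nor reproved.

The remaining ingredients have precedents. The pull-back along
$t\mapsto t^n$ is used in \cite[Theorem 4]{Fe} and in \cite{PS,CF} to deal with
the fundamental group of $\bG$, and our exponent $n$ plays the same role.
Self-maps of $\P^1$ with prescribed zeros and poles appear in
\cite[\S3]{Liu}, where they serve to extend a partially defined bundle. Lemmas
\ref{lem:rigid}, \ref{lem:F} and \ref{lem:degree} are known in substance, and we
prove them in full.

Section \ref{sec:rigid} treats bundles with trivial closed fibres.
Section \ref{sec:lift} constructs the polynomial and lifts the loops.
Theorems \ref{th:poly}, \ref{th:sections} and \ref{th:X} are proved, in this
order, in Section \ref{sec:proof}.

We note finally that Theorem \ref{th:sections} is the concluding step in the
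geometric approach to the Grothendieck--Serre conjecture. It is used in this
way in \cite{CF} and in F.~Liu's recent work on the unramified case \cite{Liu}.

\section{On bundles with trivial closed fibres}\label{sec:rigid}

\emph{From here to the end of the proof of Theorem \ref{th:poly}, the
semi-local scheme $U$ is Noetherian and connected.} Let $J$ be the Jacobson
radical of $A$ and put $k=A/J$. This is a finite product of fields. A bar
denotes reduction modulo $J$.

The following lemma is well known; see \cite[Proposition 9.6]{PSV} and
\cite[Proposition 3.1]{CF}.

\begin{lem}\label{lem:rigid}
Let $\bG$ be a smooth affine $U$-group scheme and let $\cE$ be a $\bG$-bundle
over $\P^1_U$. If $\bar\cE$ is trivial, then $\cE$ is extended from $U$.
\end{lem}

\begin{proof}
Replace $\bG$ by $\Aut(\cE_\infty)$ and $\cE$ by $\Isom(p^*\cE_\infty,\cE)$.
Then $\bar\cE$ is still trivial, $\cE_\infty$ has a section $e$, and we must
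find a section of $\cE$. For an $A$-algebra $A'$, call a section of $\cE$ over
$\P^1_{A'}$ \emph{normalized} if it restricts to $e$ at infinity. As $\bG$ is
affine, $\bG(\P^1_{A'})=\bG(A')$. So if $\cE$ has a section over $\P^1_{A'}$,
then it has exactly one normalized section there.

Since $\cE$ is smooth, the obstruction to lifting a section from
$\P^1_{A/J^m}$ to $\P^1_{A/J^{m+1}}$ lies in
$$
H^1(\P^1_k,\cO)\otimes_k\Lie(\bar\bG)\otimes_k J^m/J^{m+1}=0 .
$$
Thus $\cE$ has a normalized section over every $\P^1_{A/J^m}$, and these are
compatible by uniqueness. Let $\hat A$ be the $J$-adic completion of $A$.
Morphisms from a proper $\hat A$-scheme to a separated $\hat A$-scheme of finite
type correspond bijectively to compatible systems of morphisms modulo the $J^m$
\cite[Th\'eor\`eme 5.4.1]{EGA}. We therefore get a normalized section over
$\P^1_{\hat A}$. Its two pull-backs to $\P^1_{\hat A\otimes_A\hat A}$ are
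normalized, hence equal. So it descends along the faithfully flat map
$A\to\hat A$.
\end{proof}

\section{Lifting of loops and cocharacters}\label{sec:lift}

For an admissible polynomial $F$, put
$$
R=\varprojlim_m A[t]/(F^m),\qquad K=R[1/F].
$$
The ring $\bar R$ is the $F$-adic completion of $k[t]$, so it is a finite
product of discrete valuation rings. Hence $\bar K$ is a finite product of
fields. The main result of this section is the following.

\begin{prop}\label{prop:lift}
Let $\bG$ be a reductive $U$-group scheme with radical $\bS$. There are a
homomorphism $\rho:\bG\to\bS$, an integer $n\ge1$ and an admissible polynomial
$F$ with the following property. If $g\in\bG(\bar K)$ and $\rho(g)$ lifts to
$\bS(K)$, then $g^n$ lifts to $\bG(K)$.
\end{prop}

The polynomial comes from a form of the primitive element theorem. Finite
residue fields are handled as in Panin's work \cite{Pa}; see also
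\cite[Lemma 6.1]{Ce}.

\begin{lem}\label{lem:F}
For every non-zero finite \'etale $A$-algebra $B$, there are an admissible
polynomial $F$ and an $A$-algebra homomorphism $B\to A[t]/(F)$.
\end{lem}

\begin{proof}
Write $\bar B=\prod_i l_i$, where $l_i$ is a finite separable extension of a
residue field $k_i$ of $k$. For a large integer $m$, choose monic polynomials
$q_i\in l_i[t]$ of degree $m$ as follows.
\begin{itemize}
\item If $k_i$ is infinite, let the roots of $q_i$ be $m$ primitive elements of
$l_i/k_i$.
\item If $k_i$ is finite, let $q_i$ be the minimal polynomial over $l_i$ of an
element of degree $m[l_i:k_i]$ over $k_i$.
\end{itemize}
In the first case there are infinitely many conjugacy classes of elements to
choose from. In the second case their number tends to infinity with $m$. So we
may arrange that none of the chosen elements is $1$, and that those chosen over
the same residue field are pairwise non-conjugate over it. By the Chinese
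remainder theorem, $t$ then generates the $k$-algebra $\prod_i l_i[t]/(q_i)$,
and $t-1$ is invertible in this algebra.

Lift $(q_i)$ to a monic polynomial $q\in B[t]$. The $A$-module $B[t]/(q)$ is
projective of constant rank $d>0$. The elements $1,t,\dots,t^{d-1}$ form a basis
of it modulo $J$, hence a basis by Nakayama's lemma. Thus $B[t]/(q)=A[t]/(P)$
with $P$ monic. The element $P(1)$ is invertible because it is so modulo $J$.
Take $F=P/P(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Let $\bH$ be the simply connected cover of the derived group of $\bG$. The
product map $\Pi:\bH\times\bS\to\bG$ is a central isogeny
\cite[Exp.~XXII, 6.2.4]{SGA3}. Choose $n\ge1$ that kills its kernel. The $n$th
power map of $\bH\times\bS$ is invariant under translation by this central
kernel. So it descends along $\Pi$ to a morphism of schemes
$(\theta,\rho):\bG\to\bH\times\bS$, and
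$$
g^n=\Pi\bigl(\theta(g),\rho(g)\bigr)
$$
for all points $g$ of $\bG$. The morphism $\rho$ is a homomorphism, because
$\rho\circ\Pi$ is the homomorphism $(x,s)\mapsto s^n$. It is now enough to find
$F$ such that $\bH(K)\to\bH(\bar K)$ is surjective.

A semi-simple group scheme over a semi-local ring splits over a finite \'etale
cover \cite[Exp.~XXIV, 4.1.5, 4.1.6]{SGA3}. Let $\spec B\to U$ be such a cover
for $\bH$, and take $F$ from Lemma \ref{lem:F}. Since $B$ is \'etale over $A$,
the homomorphism $B\to A[t]/(F)$ lifts to $B\to R$. Hence $\bH_K$ is split.

The group of points of a split simply connected semi-simple group over a field
is generated by the root elements $x_\alpha(c)$ \cite{St}. (This follows from
the Bruhat decomposition and the case of $\mathrm{SL}_2$, because the simple
coroots form a basis of the cocharacter lattice.) The same then holds over
$\bar K$, which is a finite product of fields. Each $x_\alpha(c)$ lifts to
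$\bH(K)$, since $K\to\bar K$ is surjective.
\end{proof}

The next lemma will be used to verify the hypothesis on $\rho(g)$.

\begin{lem}\label{lem:degree}
Let $\bS$ be a $U$-torus and let $\cT$ be an $\bS$-bundle over $\P^1_U$. If
$\bar\cT$ is given by a cocharacter $\mu$ of $\bar\bS$, then $\mu$ lifts to a
cocharacter of $\bS$.
\end{lem}

\begin{proof}
A character $\chi$ of $\bS$ over an \'etale $U$-scheme $W$ gives a line bundle
$\chi_*\cT$ over $\P^1_W$. Its degree on the fibres is a locally constant
function on $W$. This function is additive in $\chi$ and compatible with base
change. We thus obtain a homomorphism from the character sheaf of $\bS$ to
$\mathbb Z$, that is, a cocharacter $\zeta$ of $\bS$. At a geometric point of
$\spec k$, the bundle $\chi_*\cT$ has transition function
$t^{\langle\chi,\mu\rangle}$ and degree $\langle\chi,\mu\rangle$. Hence
$\bar\zeta=\mu$.
\end{proof}

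\section{Proof of Theorem \ref{th:poly} and its corollaries}\label{sec:proof}

We first recall formal gluing. Let $F,R,K$ be as in Section \ref{sec:lift}, and
put $V=\P^1_U-\{F=0\}$. Restriction is an equivalence from $\bG$-bundles over
$\P^1_U$ to triples consisting of a $\bG$-bundle over $V$, a $\bG$-bundle over
$R$, and an isomorphism between them over $K$. The same holds modulo $J$. See
\cite[Lemma 2.2.11(b)]{BC}; as our bundles are affine, this also follows from
formal gluing of modules \cite[Tag 05ES]{SP}.

\begin{proof}[Proof of Theorem \ref{th:poly}]
Take $\rho$, $n$, $F$ from Proposition \ref{prop:lift}, and put $f=F^n$. Then
$V=\P^1_U-f^{-1}(0)$. The substitution $t\mapsto f$ extends to homomorphisms
$A[[t]]\to R$ and $A((t))\to K$.

Let $\cE$ be a $\bG$-bundle over $\P^1_U$ with $\cE_0$ trivial. By smoothness,
$\cE$ has a section $\tau$ over $A[[t]]$. By Theorem \ref{th:field}, applied to
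each factor of $k$, there are a cocharacter $\lambda$ of $\bar\bG$ and sections
$a$ and $b$ of $\bar\cE$ over $k[t]$ and $k[t^{-1}]$ with $b=a\cdot\lambda(t)$.
Write $a=\bar\tau\cdot\gamma$ with $\gamma\in\bG(k[[t]])$, so that
$b=\bar\tau\cdot\gamma\,\lambda(t)$ over $k((t))$.

Now pull back along $f$. We get a section $\tau'$ of $f^*\cE$ over $R$, a section
$b'$ of $f^*\cE$ over $\bar V$, and an element $\gamma'\in\bG(\bar R)$. Since
$\lambda(f)=\lambda(F)^n$, over $\bar K$ we have
\begin{equation}\label{eq:key}
b'=\bar\tau'\cdot g^n\gamma',
\qquad\text{where}\quad
g=\gamma'\,\lambda(F)\,\gamma'^{-1}\in\bG(\bar K).
\end{equation}

The reduction of the $\bS$-bundle $\rho_*\cE$ is given by $\rho\circ\lambda$. By
Lemma \ref{lem:degree}, this cocharacter lifts to a cocharacter $\zeta$ of $\bS$.
As $\bS$ is commutative, $\rho(g)=\rho(\lambda(F))$, and this element lifts to
$\zeta(F)\in\bS(K)$. By Proposition \ref{prop:lift}, there is $h\in\bG(K)$ with
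$\bar h=g^n$.

Let $\cF$ be the $\bG$-bundle over $\P^1_U$ obtained by gluing $(f^*\cE)|_V$ to
the trivial bundle over $R$, the unit section being identified with
$\tau'\cdot h$ over $K$. By \eqref{eq:key}, the section $b'$ of $\cF$ over
$\bar V$ agrees over $\bar K$ with the section $\gamma'$ of the trivial bundle
over $\bar R$. These two sections glue, so $\bar\cF$ is trivial. By Lemma
\ref{lem:rigid}, $\cF$ is extended from $U$. Hence so is $\cF|_V=(f^*\cE)|_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sections}]
The ring $A$ is a filtered union of Noetherian semi-local subrings, namely of
semi-localizations of its finitely generated subrings. The data
$\bG,\cE,s_1,s_2$ descend to one of them. So we may assume that $U$ is
Noetherian and, passing to components, that it is connected.

The projective line over any field has at least three rational points, and
$\P^1(A)\to\P^1(k)$ is surjective. So some section of $p$ is disjoint from both
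$s_1$ and $s_2$. It is therefore enough to treat two disjoint sections. These
are given by two vectors that form a basis of $A^2$, so after a change of
coordinate they are $1$ and $\infty$.

Replace $\bG$ by its inner form $\Aut(\cE_0)$ and $\cE$ by
$\Isom(p^*\cE_0,\cE)$. This twisting is an equivalence between the categories of
bundles and commutes with pull-back. So we may assume that $\cE_0$ is trivial.
Take $f$ from Theorem \ref{th:poly}. The sections $1$ and $\infty$ are fixed by
$f$, and in particular they lie in $\P^1_U-f^{-1}(0)$, where $f^*\cE$ is
extended from $U$. Therefore
$$
\cE_1\cong(f^*\cE)_1\cong(f^*\cE)_\infty\cong\cE_\infty .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:X}]
Let $\cE$ be the bundle, and let $U$ be the spectrum of the local ring of
$\P^1_X$ at a point $x$. The canonical morphism $U\to\P^1_X$ and the composite
$U\to X\xrightarrow{\infty}\P^1_X$ define two sections of $\P^1_U\to U$. By
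Theorem \ref{th:sections}, the pull-backs of $\cE$ along these two morphisms are
isomorphic. The second pull-back is trivial, since $U$ is local and
$\cE|_{\infty\times X}$ is Zariski locally trivial. So $\cE$ has a section over
$U$. Being of finite presentation, it has a section over a neighbourhood of $x$.
\end{proof}

\section{Appendix}

Here we recall the argument of \cite{We} for Theorem \ref{th:field}, in an
explicit form. Nothing in this section is new.

\begin{proof}[Proof of Theorem \ref{th:field}]
Let $\cE$ be the bundle. Let $o$ be the origin of $\Aff^2_k=\spec k[x,y]$, and
write $\P^1_k=(\Aff^2_k-o)/\Gm$ with $t=x/y$. Bundles under a reductive group
extend across closed points of a regular surface \cite[Th\'eor\`eme 6.13]{CTS}.
So the pull-back of $\cE$ to $\Aff^2_k-o$ extends to a $\bG$-bundle $\cF$ over
$\Aff^2_k$. The scheme $\cF$ is normal and affine, and its fibre $\cF_o$ has
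codimension $2$. Hence the action of $\Gm$ on $\cF-\cF_o$ extends to $\cF$.

The scheme $\Isom(\cF_o\times\Aff^2_k,\cF)=\spec D$ is smooth over $\Aff^2_k$ and
carries a compatible action of $\Gm$. Thus $D$ is a smooth $\mathbb Z$-graded
$k[x,y]$-algebra. The identity of $\cF_o$ gives a graded $k[x,y]$-algebra
homomorphism $D\to k[x,y]/(x,y)$. Suppose that such a homomorphism
$D\to k[x,y]/(x,y)^m$ is given. By smoothness it lifts to a $k[x,y]$-algebra
homomorphism $\varphi:D\to k[x,y]/(x,y)^{m+1}$. For $s$ homogeneous of degree
$d$, let $\varphi'(s)$ be the degree $d$ component of $\varphi(s)$. The
difference $\varphi(s)-\varphi'(s)$ is homogeneous of degree $m$, and it is zero
if $d=m$. It follows that $\varphi'$ is multiplicative, so it is a graded lift.
In the limit we obtain a graded homomorphism $D\to k[x,y]$, that is, a
$\Gm$-equivariant isomorphism $\cF_o\times\Aff^2_k\cong\cF$.

The fibre at $(0,1)$ shows that $\cF_o\cong\cE_0$ is trivial. Hence
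$\cF\cong\Aff^2_k\times\bG$, with $c\in\Gm$ acting by
$(v,g)\mapsto(cv,\lambda(c)g)$ for a cocharacter $\lambda$. The points
$((t,1),1)$ and $((1,t^{-1}),1)$ of $\cF$ define sections $a$ and $b$ of $\cE$
with $b=a\cdot\lambda(t)$.
\end{proof}

\end{document}
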